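\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\newcommand{\Po}{{\cal P}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\X}{{\cal X}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\I}{{\cal I}}
\newcommand{\A}{{\cal A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{\bf A short proof of the logarithmic lower bound for continuum AB percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take two independent Poisson processes in $\R^d$ with intensities $\lambda$
and $\mu$, and join points of different processes when they are at most $r$
apart. Let $\mu_c(\lambda)$ be the critical value of $\mu$ for percolation,
and let $\lambda_c$ be the critical intensity of the Boolean model with
radius $r$. Dereudre and Penrose proved that
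$\mu_c(\lambda_c+\delta)\ge c\log(c/\delta)$ for all $\delta>0$.
We give an elementary proof, with an explicit constant $c>0$, by a direct
comparison with an independent thinning of the first process.
\end{abstract}

\section{Introduction and statement of results}

Continuum AB percolation concerns two independent Poisson clouds of
particles, called A and B, in which a particle can communicate only with
nearby particles of the other type. Iyer and Yogeshwaran \cite{IY} proposed
it as a model for wireless networks. This note is about how many
B-particles are needed for percolation when there are only just enough
A-particles.

We use the notation of \cite{DP}. Let $r>0$ and let $\X,\Y\subset\R^d$ be
locally finite. The graph $G(\X,r)$ is formed by joining any two points of
$\X$ at Euclidean distance at most $r$. The bipartite graph $G(\X,\Y,r)$ is
formed by joining each point of $\X$ to the points of $\Y$ at distance at
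most $r$ from it. We write $G\in\I$ to mean that the graph $G$ has an infinite
component. The A-particles and B-particles are the points of independent
homogeneous Poisson processes $\Po_\lambda$ and $\Q_\mu$ in $\R^d$, with
intensities $\lambda$ and $\mu$. The two thresholds of interest are
\begin{align*}
\lambda_c(r)&:=\inf\{\lambda>0:\P[G(\Po_\lambda,r)\in\I]=1\},\\
\mu_c(r,\lambda)&:=\inf\{\mu>0:\P[G(\Po_\lambda,\Q_\mu,r)\in\I]=1\},
\end{align*}
where $\inf\emptyset:=+\infty$. We assume $d\ge2$, so that
$0<\lambda_c(r)<\infty$ \cite[Chapter 3]{MR}. (For $d=1$ we have
$\lambda_c(r)=\infty$, and the question does not arise.)

Two A-particles with a common neighbour are at most $2r$ apart, so
$\mu_c(r,\lambda)$ is infinite when $\lambda<\lambda_c(2r)$. It is finite when
$\lambda>\lambda_c(2r)$, as was shown in \cite{IY} for $d=2$ and by Penrose
\cite{PenAB} for all $d\geq 2$. Penrose also proved that
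$\mu_c(r,\lambda_c(2r)+\delta)=O(\delta^{-2d}|\log\delta|)$ as
$\delta\downarrow0$, and asked for lower bounds. Dereudre and Penrose
\cite{DP} provided one: for some $c=c(d)>0$,
\begin{equation}
\mu_c(\tfrac12,\lambda_c(1)+\delta)\ge c\log(c/\delta)
\qquad\text{for all }\delta>0.
\label{lowerbound}
\end{equation}
Our purpose is to give a short proof of (\ref{lowerbound}). We obtain it
from the explicit inequality
\begin{equation}
\mu_c(\tfrac12,\lambda_c(1)+\delta)\ge
2^{-d}\log\Big(1+\frac{\lambda_c(1)}{\delta}\Big)-\log K,
\qquad K:=2(2d)^d.
\label{explicit}
\end{equation}
Dilating space by $2r$ turns (\ref{lowerbound}) into the same bound for
$\mu_c(r,\lambda_c(2r)+\delta)$, with $(2r)^{-d}c$ in place of $c$. Since
$\mu_c(r,\cdot)$ is nonincreasing, it follows, as in \cite{DP}, that
$\mu_c(r,\lambda_c(2r))=+\infty$ for every $r>0$.

The proof in \cite{DP} starts from the observation that an A-particle with
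no B-particle in range can be discarded. It measures the effect of
discarding these particles by the enhancement method of Aizenman and
Grimmett \cite{AG}, in the continuum form of \cite{FPR}. This calls for Russo
formulae in two parameters and a comparison of two pivotal probabilities,
which is made by rebuilding the configuration around a pivotal point in a
number of geometric cases.

We keep the opening observation of \cite{DP}, but need no derivatives or
rebuilding. Divide space into unit cubes. Each cube is occupied by $\Q_\mu$
with probability $1-e^{-\mu}$, and we think of an occupied cube as selecting
all the A-particles near it. A shortest path uses at most $K$ of these
particles. So connection becomes no less likely if the cube instead selects
each of them independently with probability $p$, where $p^K=1-e^{-\mu}$. Once
every cube behaves in this way, the selected particles form a Poisson
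process of intensity less than $\lambda$, and the definition of $\lambda_c(1)$
gives the result.

The devices used here have a history. Comparing percolation models by
changing the law of one independent block at a time is a classical method;
see McDiarmid \cite{McD} and Kuulasmaa \cite{Kuu}. Independent variables
indexed by pairs of nearby sites are used in \cite{PenAB} to trade A-density
against B-density in the opposite direction, for the upper bound on $\mu_c$.
A comparison of a similar form, between site and bond percolation on graphs
of bounded degree, is in Grimmett and Stacey \cite{GS}. The local sparseness
of shortest paths in geometric graphs is a standard observation. Our
argument does not rely on any result from these papers.

\section{Proof of the lower bound}

In this section $\lambda_c$ stands for $\lambda_c(1)$, and $K=2(2d)^d$ as above.
We prove the following explicit version of \cite[Theorem 1]{DP}.

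\begin{theo}
\label{mainthm}
Inequality (\ref{explicit}) holds for every $\delta>0$. Consequently
(\ref{lowerbound}) holds with $c=\min(2^{-d},\lambda_cK^{-2^d})$, and
$\mu_c(\frac12,\lambda_c+\delta)\to+\infty$ as $\delta\downarrow0$.
\end{theo}

Given $\lambda,\mu>0$, define $p\in(0,1)$ by
\begin{equation}
p^K=1-e^{-\mu}.
\label{pdef}
\end{equation}
For $z\in\Z^d$, put $C_z:=z+[-\frac12,\frac12)^d$ and $D_z:=z+[-1,1)^d$.
The cubes $C_z$ partition $\R^d$, while each point of $\R^d$ lies in exactly
$2^d$ of the cubes $D_z$. We define two random subsets of
$\Po_\lambda\cap D_z$.
\begin{itemize}
\item $U_z$ is the whole of $\Po_\lambda\cap D_z$ if $\Q_\mu\cap C_z\neq\emptyset$,
and is empty otherwise.
\item $V_z$ contains each $x\in\Po_\lambda\cap D_z$ with probability $p$.
A separate coin is tossed for each pair $(x,z)$, independently of all the
other coins and of $\Q_\mu$.
\end{itemize}
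Conditionally on $\Po_\lambda$, all the sets $U_z$ and $V_z$, $z\in\Z^d$, are
mutually independent, because the cubes $C_z$ are disjoint. Let
$U:=\bigcup_zU_z$ and $V:=\bigcup_zV_z$.

\begin{lemm}
\label{complem}
$\P[G(U,1)\in\I]\le\P[G(V,1)\in\I]$.
\end{lemm}

We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\lambda=\lambda_c+\delta$, and let $\mu$ be such that
$G(\Po_\lambda,\Q_\mu,\frac12)\in\I$ almost surely. (If there is no such
$\mu$, then $\mu_c(\frac12,\lambda)=+\infty$ and we are done.) This graph is
locally finite, so it contains an infinite self-avoiding path. Each
A-particle on the path is within distance $\frac12$ of a B-particle; if the
latter lies in $C_z$, then the former lies in $D_z$, and hence in $U_z$.
Successive A-particles on the path are at most $1$ apart. Thus
$G(U,1)\in\I$ almost surely, and by Lemma \ref{complem}, $G(V,1)\in\I$ almost
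surely.

A point of $\Po_\lambda$ is missing from $V$ exactly when all of its $2^d$
coins fail, and different points have different coins. So $V$ is an
independent thinning of $\Po_\lambda$, and is therefore a Poisson process of
intensity $\lambda(1-(1-p)^{2^d})$; see \cite[Chapter 5]{LP}. By the definition
of $\lambda_c$, this intensity is at least $\lambda_c$, which means that
$(1-p)^{2^d}\le\delta/\lambda$. Hence by (\ref{pdef}),
$$
e^{-\mu}=1-p^K\le K(1-p)\le K(\delta/\lambda)^{2^{-d}}.
$$
Taking logarithms, and then the infimum over $\mu$, gives (\ref{explicit}).

The right side of (\ref{explicit}) exceeds
$2^{-d}\log(\lambda_cK^{-2^d}/\delta)$, which is at least $c\log(c/\delta)$ when
$\delta<c$. When $\delta\ge c$, the bound (\ref{lowerbound}) is trivial since
$c\log(c/\delta)\le0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{complem}]
Let $B_n$ be the closed ball of radius $n$ about the origin. Given positive
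integers $m<n$, a {\em crossing} in a locally finite set $\X$ is a path in
$G(\X,1)$ from a vertex in $B_m$ to a vertex outside $B_n$. Write
$\X\in\A_{m,n}$ if there is one. Since $\X\cap B_m$ is finite, $G(\X,1)\in\I$ if
and only if $\X\in\bigcup_m\bigcap_{n>m}\A_{m,n}$. So it is enough to prove that
\begin{equation}
\P[U\in\A_{m,n}]\le\P[V\in\A_{m,n}],
\label{finite}
\end{equation}
and then let $n\to\infty$, followed by $m\to\infty$.

Fix $m<n$ and write $\A$ for $\A_{m,n}$. Whether $\X\in\A$ depends only on
$\X\cap B_{n+1}$, so only the finitely many $z$ for which $D_z$ meets
$B_{n+1}$ are relevant. In the union defining $U$, replace $U_z$ by $V_z$ for
these $z$, one at a time. To obtain (\ref{finite}) we check that at each step
\begin{equation}
\P[W\cup U_z\in\A\mid\Po_\lambda,W]\le\P[W\cup V_z\in\A\mid\Po_\lambda,W],
\label{step}
\end{equation}
where $W$ is the union of the sets currently in use at the sites other than
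$z$. Note that $W$ is independent of $(U_z,V_z)$ given $\Po_\lambda$.

If $W\in\A$, both sides of (\ref{step}) are $1$. If
$W\cup(\Po_\lambda\cap D_z)\notin\A$, both are $0$. In the remaining case, the
left side equals $\P[\Q_\mu\cap C_z\ne\emptyset]=p^K$. To bound the right side,
choose a crossing in $W\cup(\Po_\lambda\cap D_z)$ with as few vertices as
possible. Any two of its vertices that are not consecutive are more than $1$
apart, since otherwise it could be shortened. It therefore has at most two
vertices in any set of diameter at most $1$. Now $D_z$ is the union of
$(2d)^d$ cubes of side $1/d$, each of diameter $d^{-1/2}\le1$, so the crossing
has at most $K$ vertices in $D_z$. With conditional probability at least $p^K$
these all belong to $V_z$. The other vertices belong to $W$, so in that event
$W\cup V_z\in\A$. This proves (\ref{step}).
\end{proof}

\end{document}
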